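\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}}
\def\gH{\mathfrak{H}}
\def\gF{\mathfrak{F}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\bX{\mathbf{X}}
\def\uk{\underline{k}}
\def\sj{\mathsf{j}}
\def\bra{\langle}
\def\ket{\rangle}
\def\s{\mathrm{s}}
\renewcommand\d{\mathrm{d}}
\renewcommand\Re{\mathrm{Re}\,}

\begin{document}

\title[Binding energy of atoms and molecules in QED]
{The Binding Energy of Atoms and Molecules in Non-Relativistic QED:\\ the Breit, Bethe and Araki-Sucher Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, with an error $o(\alpha^5)$, the binding energy of a Coulomb system in the Pauli-Fierz model with spin and a fixed ultraviolet cutoff. The number of particles, their masses and their charges are arbitrary, and the nuclei may be static or dynamical. The Breit interaction, the Bethe logarithm and the Araki-Sucher term appear with the coefficients predicted by relativistic QED. The cutoff enters only through finitely many constants attached to single particles and to pairs.
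\end{abstract}

\maketitle

\section{Introduction}

A system of charged particles described by the Schr\"odinger-Coulomb operator has a ground state energy proportional to $\alpha^2$, where $\alpha$ is the fine structure constant. When the particles are coupled to the quantized radiation field, each of them acquires a self-energy, and the energy needed to take the system apart becomes
$$
\Sigma_0-\Sigma .
$$
Here $\Sigma$ is the bottom of the spectrum of the Pauli-Fierz operator and $\Sigma_0$ is the sum of the self-energies. We study this quantity as $\alpha\to0$, with an ultraviolet cutoff that stays on the scale of the rest masses.

Formal perturbation theory makes a precise prediction. After mass renormalization, the exchange of one transverse photon gives the Breit interaction \cite{Breit} at the order $\alpha^4$. At the order $\alpha^5$ there are, besides local terms, two nonlocal ones. The first is the Bethe logarithm \cite{Bethe}. The second is a regularized potential $-7/(6\pi r^3)$ between each two dynamical particles. It was found by Araki \cite{Araki} and Sucher \cite{Sucher} for helium, and it is part of Salpeter's recoil correction \cite{Salpeter} for hydrogen. This formula is the starting point of the precision spectroscopy of light atoms and molecules; see \cite{Pachucki}, and \cite[Eq.~(1)]{Sil} for arbitrary masses and charges.

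The rigorous theory of the Pauli-Fierz operator provides ground states for atoms and molecules \cite{BFS,GLL,BCV,LL}. Expansions in $\alpha$ are known when the cutoff is of the order of the Rydberg energy \cite{BFP,HH}. Such a cutoff removes the photons of momentum $\alpha$ and higher, which produce the Breit and Araki-Sucher terms. For a fixed cutoff, the published expansions concern one electron and a static nucleus. Hainzl and Seiringer \cite{HS} treated the first order in $\alpha$ at fixed $Z\alpha$. Barbaroux, Chen, Vougalter and Vugalter \cite{BCVV} reached the order $\alpha^5\log\alpha$ without spin. With spin, Barbaroux and Vugalter \cite{BV} reached the order $\alpha^3$ and left the logarithmic term open. For several particles, smeared Darwin and spin-spin interactions arise in the quasi-static limits of \cite{Spohn,Tenuta}, and a hyperfine splitting was established in \cite{AF}.

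In this paper we derive the formula of order $\alpha^5$ from the Pauli-Fierz operator for general Coulomb systems. Three problems have to be solved.

First, the self-energies are of the order $\alpha$, which is much larger than the level spacing $\alpha^2$, and $\alpha^5$ is the tenth order in the coupling constant. For one particle the self-energy can be separated by means of the total momentum. For several particles the photon clouds overlap, and their overlap is what we must compute.

Second, there is no spectral gap, and photons on the three scales $1$, $\alpha$ and $\alpha^2$ all contribute.

Third, the effective interactions are singular where two particles meet. At the order $\alpha^5$ they feel both the cutoff and the cusp of the wave function.

Our trial states are built, as in \cite{BCVV,BV}, on the exact ground state of a free particle at rest. We multiply the photon clouds of different particles as polynomials in creation operators, a device taken from scattering theory \cite{Fr,DP}. The self-energies then cancel exactly, and a power counting leaves only diagrams with at most two exchanged photons. For the opposite inequality we use a gap estimate proved by induction over scales, in the manner of \cite{Pizzo,BFP}. The separation of photons at an intermediate energy, and the absorption of the cutoff into local terms, follow the physical derivations \cite{CL,Pachucki}.

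Section~\ref{S2} contains the model and the result. In Section~\ref{S3} we state the gap estimate and the properties of one photon cloud. Section~\ref{S4} introduces the dressed states, and Section~\ref{S5} computes their energy. In Section~\ref{S6} we treat the operator without soft photons. These photons are restored in Section~\ref{S7}, where the theorem is proved. The appendices contain the proofs for Section~\ref{S3} and some technical results.

\section{Model and main result}\label{S2}

We take $\hbar=c=1$ and set $g=\sqrt\alpha$. There are $N\geq1$ particles. Particle $j$ has the bare mass $m_j^0>0$, the charge $gz_j$ and the bare magnetic moment $gz_j\mu_j^0\sigma_j$. Its spin space $\Sp_j$ is $\C^2$, with Pauli matrices $\sigma_j$, or $\C$, with $\sigma_j=0$. The data $(m_j^0,z_j,\mu_j^0,\Sp_j)$ do not depend on $\alpha$ and are called the species of the particle. Wave functions are symmetric or antisymmetric in prescribed groups of particles of the same species. We write $\Sp=\bigotimes_j\Sp_j$, $p_j=-i\nabla_j$ and $x_{ij}=x_i-x_j$.

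Let $\gF$ be the photon Fock space, with vacuum $\Omega$, field energy $H_f$ and field momentum $P_f$. We use vector valued annihilation operators $a(k)=\sum_{\lambda=1,2}\varepsilon_\lambda(k)a_\lambda(k)$. With $P^\perp(k)$ the projection onto the plane orthogonal to $k$, we put
$$
G(k)=\frac{\zeta(|k|)}{2\pi|k|^{1/2}}P^\perp(k),\qquad A^-(x)=\int e^{ik\cdot x}G(k)a(k)\,\d k,
$$
$A^+=(A^-)^*$, $A=A^-+A^+$ and $B=\mathrm{curl}\,A=B^-+B^+$. The ultraviolet cutoff $\zeta$ is real, smooth and independent of $\alpha$. It equals $1$ near $0$ and vanishes on $[\Lambda,\infty)$. There is no infrared cutoff.

Given static nuclei with charges $Z_l$ and positions $R_l$ in atomic units, let
$$
V(x)=\sum_{i<j}\frac{z_iz_j}{|x_{ij}|}+\sum_{j,l}\frac{z_jZ_l}{|x_j-R_l|},\qquad V_\alpha(x)=\alpha^2V(\alpha x).
$$
The Pauli-Fierz operator is defined, for small $\alpha$, by the quadratic form of
\begin{equation}\label{H}
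H=\sum_{j=1}^N\Big(\frac{:(p_j-gz_jA(x_j))^2:}{2m_j^0}-gz_j\mu_j^0\,\sigma_j\cdot B(x_j)\Big)+V_\alpha+H_f ,
\end{equation}
where the colons denote normal ordering. We consider two situations.
\begin{itemize}
\item[(S)] There are static nuclei. The Hilbert space $\gH$ is the subspace of $L^2(\R^{3N};\Sp\otimes\gF)$ with the prescribed statistics.
\item[(D)] There are no static nuclei, and the total momentum is $\alpha Q$, with $Q\in\R^3$ fixed. Thus $\gH$ consists of the functions with the prescribed statistics such that $\Psi(x_1+y,\dots,x_N+y)=e^{i(\alpha Q-P_f)\cdot y}\Psi(x)$. Norms are computed by integrating over $N-1$ of the positions.
\end{itemize}
For one free particle of total momentum $P$, the operator \eqref{H} becomes an operator $T_j(P)$ on $\Sp_j\otimes\gF$. We define
$$
\Sigma=\inf\mathrm{spec}(H),\qquad \Sigma_0=\sum_j\inf\mathrm{spec}(T_j(0)).
$$

For masses $m_j$ depending only on the species, let
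$$
h=\sum_j\frac{p_j^2}{2m_j}+V ,
$$
taken with the prescribed statistics, and at total momentum $Q$ in case (D).

\medskip\noindent
\textbf{Assumption.} For $m_j=m_j^0$, the bottom of the spectrum of $h$ is an isolated eigenvalue of finite multiplicity, and it does not split under small changes of the masses.
\medskip

Degeneracy is allowed. The assumption holds for every atom with a static nucleus and $N<Z+1$ electrons, by Zhislin's theorem and scaling. By the Perron-Frobenius argument, it also holds for every system with a discrete ground state whose fermions have spin $1/2$ and number at most two per species. Examples are hydrogen, positronium, helium and $\mathrm H_2$, with all particles dynamical.

Let $e$ be the lowest eigenvalue of $h$, let $\cG$ be its eigenspace, and let $J=\sum_jz_jp_j/m_j$. For $u\in\cG$ we write $\bra O\ket_u=\bra u,Ou\ket$. With $r=|x_{ij}|$ and $n=x_{ij}/r$, the Breit term is
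\begin{equation*}
\begin{split}
\mathcal B(u)=\sum_{i<j}z_iz_j\Big\bra
&-\frac{1}{m_im_j}\,p_i\cdot\frac{1+n\otimes n}{2r}\,p_j
-\frac{\mu_j}{m_i}\frac{\sigma_j\cdot(n\times p_i)}{r^2}
+\frac{\mu_i}{m_j}\frac{\sigma_i\cdot(n\times p_j)}{r^2}\\
&+\mu_i\mu_j\Big(\mathrm{p.v.}\frac{\sigma_i\cdot\sigma_j-3(\sigma_i\cdot n)(\sigma_j\cdot n)}{r^3}
-\frac{8\pi}3\sigma_i\cdot\sigma_j\,\delta(x_{ij})\Big)\Big\ket_u .
\end{split}
\end{equation*}
The Bethe term and the Araki-Sucher term are
\begin{align*}
\mathcal L_\alpha(u)&=-\frac2{3\pi}\big\bra Ju,(h-e)\log\big(\alpha^2(h-e)\big)Ju\big\ket,\\
\mathcal A_\alpha(u)&=-\frac7{6\pi}\sum_{i<j}\frac{z_i^2z_j^2}{m_im_j}\,
\lim_{\epsilon\to0}\Big\bra\frac{\mathbf 1_{r>\epsilon}}{r^3}+4\pi\log\frac\epsilon\alpha\ \delta(x_{ij})\Big\ket_u .
\end{align*}
A \emph{local form} is an expression
$$
\mathcal C(u)=\sum_j\big\bra c^{(1)}_jp_j^4+c^{(2)}_j\Delta_jV+c^{(3)}_j\sigma_j\cdot(\nabla_jV\times p_j)\big\ket_u
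+\sum_{i<j}\big\bra(c^{(4)}_{ij}+c^{(5)}_{ij}\sigma_i\cdot\sigma_j)\delta(x_{ij})\big\ket_u
$$
whose real constants depend only on $\zeta$ and on the species of $j$, respectively of $i$ and $j$. They do not depend on $\alpha$, on $Q$, or on the rest of the system. All these expressions are finite by Lemma~\ref{reg}.

\begin{thm}\label{main}
There are renormalized masses $m_j=m_j^0+\cO(\alpha)$ and moments $\mu_j=\mu_j^0+\cO(\alpha)$, depending only on $\alpha$, $\zeta$ and the species, and a local form $\mathcal C$, such that for every system satisfying the Assumption
\begin{equation}\label{eq:main}
\Sigma_0-\Sigma=-\alpha^2e-\min_{u\in\cG,\ \|u\|=1}\Big\{\alpha^4\mathcal B(u)+\alpha^5\big(\mathcal L_\alpha(u)+\mathcal A_\alpha(u)+\mathcal C(u)\big)\Big\}+o(\alpha^5).
\end{equation}
Here $h$, $e$, $\cG$ and $J$ are taken with the renormalized masses.
\end{thm}

\begin{rem}
i) The constants $m_j$ and $\mu_j$ are defined in \eqref{ren}. For one free particle the theorem reads
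$$
\inf\mathrm{spec}(T_j(\alpha Q))-\inf\mathrm{spec}(T_j(0))=\frac{\alpha^2|Q|^2}{2m_j}+c^{(1)}_j\alpha^5|Q|^4+o(\alpha^5).
$$
Hence $m_j$ is the mass seen in the energy-momentum relation at atomic momenta. This determines it up to $o(\alpha^3)$, which is the precision needed in \eqref{eq:main}.

ii) Since $(h-e)Ju=[V,J]u$, we have
\begin{equation}\label{D}
\mathcal D(u):=\bra Ju,(h-e)Ju\ket=\sum_j\frac{z_j^2}{2m_j^2}\bra\Delta_jV\ket_u+4\pi\sum_{i<j}\frac{z_i^2z_j^2}{m_im_j}\bra\delta(x_{ij})\ket_u .
\end{equation}
The coefficient of $\alpha^5\log\alpha^{-1}$ between the braces is therefore
$$
\frac2{3\pi}\sum_j\frac{z_j^2}{m_j^2}\bra\Delta_jV\ket_u+\frac23\sum_{i<j}\frac{z_i^2z_j^2}{m_im_j}\bra\delta(x_{ij})\ket_u .
$$
For two particles the last term is Salpeter's recoil logarithm. For two electrons of mass $1$ the total coefficient of $\delta(x_{12})$ is $-14/3$, as found by Araki and Sucher.

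iii) For the hydrogen atom of \cite{BV} ($m^0=\frac12$, $z=-1$, $\mu^0=1$, $Z=1$) we obtain
$$
\Sigma_0-\Sigma=\frac m2\alpha^2-\frac4{3\pi}\alpha^5\log\alpha^{-1}+c\,\alpha^5+o(\alpha^5).
$$
The first order of $m$, given by \eqref{ren} and \eqref{beta1}, reproduces the $\alpha^3$ term of \cite{BV}.

iv) The operator \eqref{H} has non-relativistic kinematics and no positrons. The kinematic corrections of order $\alpha^4$ are therefore absent, and the constants in $\mathcal C$ are not expected to be those of relativistic QED. The proof gives these constants as convergent integrals, which we do not evaluate.
\end{rem}

We fix some notation. We write $X\lesssim Y$ if $X\leq C|\log\alpha|^CY$ for small $\alpha$. All estimates are uniform in normalized $u\in\cG$. Let $\Pi_0$ be the projection onto the states without photons, which we identify with particle wave functions, and let $\Pi_{\geq1}=1-\Pi_0$. With $p^2=\sum_jp_j^2$ and $L=p^2+H_f$ we set
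$$
\|\Psi\|_1=\|(L+\alpha^2)^{\frac12}\Psi\|,\quad \|\Psi\|_+=\|(L+\alpha)^{\frac12}\Psi\|,\quad \|\Psi\|_-=\|(L+\alpha)^{-\frac12}\Pi_{\geq1}\Psi\|.
$$
We use two photon scales,
$$
\kappa=\alpha^{19/10},\qquad \tau=\alpha^{7/2},
$$
and call a photon soft if $|k|<\kappa$. Repeated Cartesian indices are summed, and $G_b$ is the $b$-th column of $G$.

\section{Two auxiliary estimates}\label{S3}

\subsection{Infrared cutoffs and the gap}

Let $H^{(t)}$ be the operator \eqref{H} with $G(k)$ set to zero for $|k|<t$. Let $H_f^{<t}$ be the energy of the photons with $|k|<t$, let $\gH^{(t)}$ be the subspace without such photons, and let $\Sigma^{(t)}$ be the bottom of the spectrum of $H^{(t)}$ on $\gH^{(t)}$.

\begin{prop}\label{gap}
For small $\alpha$, uniformly in $0\leq t'\leq t\leq2\Lambda$, the following holds.

i) We have $cL-C\alpha\leq H^{(t)}\leq C(L+\alpha)$, $-C\alpha\leq\Sigma^{(t)}\leq C\alpha^2$ and
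$$
H^{(t)}\geq\Sigma^{(t)}+\tfrac12H_f^{<t}.
$$
For one free particle, $T^{(t)}(P)\geq\inf\mathrm{spec}(T^{(t)}(0))-\frac12|P|$ for all $P$.

ii) If $\Psi'=\Psi$ or $\Psi'\in\gH^{(t)}$, then
$$
|\bra\Psi,(H^{(t')}-H^{(t)})\Psi'\ket|\leq Cg\,t^{\frac12}\,\|(H_f^{<t})^{\frac12}\Psi\|\,\big(\|\Psi'\|_++t\|\Psi'\|\big).
$$
Moreover $0\leq\Sigma^{(t)}-\Sigma^{(t')}\leq C\alpha t(\alpha+t^2)$.

iii) If $\Xi\in\gH^{(t)}$ and $\Pi_0\Xi=0$, then $\bra H^{(t)}-\Sigma^{(t)}\ket_\Xi\geq\frac t8\|\Xi\|^2$.
\end{prop}

The proof is in Appendix~\ref{A}.

\subsection{The photon cloud of one particle}

We drop the index $j$ and work without soft photons. Then
$$
T^{(\kappa)}(P)=T+P\cdot v+\frac{P^2}{2m^0},\qquad T:=T^{(\kappa)}(0),\qquad v:=-\frac{P_f+gzA(0)}{m^0},
$$
where $A$ is restricted to $|k|\geq\kappa$. Let $E=\inf\mathrm{spec}(T)$. By Proposition~\ref{gap}~iii), $\Pi_0$ is injective on the spectral subspace of $T$ for $[E,E+\kappa/16]$. It commutes with rotations, and the spin space is irreducible. Hence this subspace is a single eigenspace. It is the range of a rotation covariant isometry $\phi:\Sp\to\Sp\otimes\gF$ such that $\Pi_0\phi$ is a positive multiple of $1\otimes\Omega$.

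The parity $a(k)\mapsto-a(-k)$ fixes $T$ and $\phi$ and changes the sign of $v$. Thus $v\phi$ is odd, and so is
$$
\phi'_b:=-(T-E)^{-1}v_b\phi .
$$
In particular $\Pi_0v\phi$, $\Pi_0\phi'$, $\phi^*v\phi$, $\phi^*\phi'$, $\phi^*\sigma\phi'$ and $\phi'^*v\phi'$ vanish. By rotation covariance there are real numbers $\beta,\nu,\varsigma$ with
$$
\beta_{bc}:=-\phi^*v_b\phi'_c=-\phi_b'^*v_c\phi=\beta\delta_{bc}+i\nu\epsilon_{bcl}\sigma_l,\qquad \phi^*\sigma\phi=\varsigma\sigma
$$
(for a spinless particle put $\nu=0$, $\varsigma=1$). We define
\begin{equation}\label{ren}
\frac1{2m}=\frac1{2m^0}-\beta-\frac{2\alpha z^2\kappa}{3\pi(m^0)^2},\qquad \mu=\varsigma\mu^0-\nu .
\end{equation}
The term with $\kappa$ accounts for the soft photons. Note that
\begin{equation}\label{kbeta}
\beta_{bc}+\beta_{cb}=2\beta\delta_{bc},\qquad k_bG_c\beta_{bc}=-\nu G(ik\times\sigma).
\end{equation}

A \emph{cloud} is a linear map $X:\Sp\to\Sp\otimes\gF$ whose photons satisfy $\kappa\leq|k|\leq\Lambda$. Its kernels are $X(\uk)=a(k_1)\cdots a(k_n)X$, where $\uk=(k_1,\dots,k_n)$. Put
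$$
s=\sum_i|k_i|,\qquad \omega=s+\frac1{2m^0}\Big|\sum_ik_i\Big|^2 .
$$
We write $F(\uk)=\cS(w)$ if $F$ is smooth in the region where all $|k_i|\geq\kappa$, vanishes when some $|k_i|\geq\Lambda$, and
$$
\|\partial_{k_1}^{\gamma_1}\cdots\partial_{k_n}^{\gamma_n}F\|\lesssim w\prod_i|k_i|^{-\frac32-|\gamma_i|}\qquad\text{for all }\gamma_1,\dots,\gamma_n .
$$
For example $G(k)=\cS(|k|)$. Let $d(X)=1$ for $X=\phi,v\phi$, and $d(X)=0$ for $X=\phi',v\phi'$.

\begin{prop}\label{cloud}
i) The norms of $\phi-\Omega$, $\phi'$, $v\phi$ and $v\phi'$ are $\lesssim g$. For $X=\phi,\phi',v\phi,v\phi'$,
\begin{align*}
X(\uk)&=\cS(g^ns^{d(X)})&&(n\geq1),\\
X(\uk)&=g^nX^{\rm tr}(\uk)\,\Omega+\cS(g^{n+1}s^{d(X)})&&(n=1,2).
\end{align*}

ii) The \emph{tree kernels} $X^{\rm tr}$ are spin matrices independent of $\alpha$. For $f=\phi^{\rm tr}$ and $f'=\phi'^{\,\rm tr}$ we have
\begin{gather}
f(k)=\frac{z\mu^0}{\omega}G(ik\times\sigma),\quad f_b'(k)=\frac{zG_b+k_bf(k)}{m^0\omega},\quad (v_b\phi_c')^{\rm tr}(k)=-\frac{k_bf_c'(k)}{m^0},\label{tree1}\\
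f(k,k')=-\frac{z^2}{m^0s}G(k)G(k')+\cS(|k||k'|).\label{tree2}
\end{gather}
The kernel $f'(k,k')$ and the tree kernels of $v\phi$ and $v\phi'$ are $\cS(s)$. The bounds on tree kernels hold for all $k_i\neq0$, without logarithms.

iii) We have
\begin{align}
\phi^*\phi(k)&=gf(k)+gz(\mu-\mu^0)|k|^{-1}G(ik\times\sigma)+\cS(g^2|k|^2),\label{B1}\\
\phi^*\phi_b'(k)&=gf_b'(k)-2gz\beta|k|^{-1}G_b+\cS(g^2|k|),\label{B2}\\
(v_b\phi)^*\phi(k)&=gzG_c\beta_{bc}+\cS(g^2|k|^2),\label{B3}\\
(v\phi)^*\phi'(k)&=\cS(g^2|k|).\label{B4}
\end{align}
\end{prop}

The proof is in Appendix~\ref{B}. If $\Pi_0X=0$, then $\|X\|^2\leq\int\|X(k)\|^2\d k$. Thus $\Pi_{\geq1}\phi$, $\phi'$ and $v\phi$ differ from their one-photon tree parts by $\lesssim g^2$ in norm. It follows that
\begin{equation}\label{beta1}
\beta_{bc}=\alpha\int\omega f_b'^*f_c'\,\d k+o(\alpha),\qquad \varsigma=1+\cO(\alpha),
\end{equation}
so that $m-m^0$ and $\mu-\mu^0$ are $\cO(\alpha)$.

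From now on we replace $\phi$ and $\phi'$ by their projections onto the states with at most $40$ photons. By Proposition~\ref{cloud}~i), all the estimates above remain true, and the identities remain true up to $\cO(\alpha^{15})$. These errors play no role and are not written. On clouds with a bounded number of photons, all field operators are bounded.

\section{Dressed states and power counting}\label{S4}

Let $h_\alpha=\sum_jp_j^2/2m_j+V_\alpha$, and let $h^0_\alpha$ be the same operator with the bare masses. We put
$$
E_*=\sum_jE_j+\alpha^2e,\quad K=H^{(\kappa)}-E_*,\quad M=h_\alpha-\alpha^2e+H_f,\quad M^0=h^0_\alpha-\alpha^2e+H_f .
$$
For $u\in\cG$, let $\psi$ be the positive multiple of $u(\alpha x)$ with the same norm as $u$. Then $M\psi=0$. We call $\cG_\alpha$ the space of these $\psi$. Unless stated otherwise, $\|u\|=1$. Let
$$
\lambda(x)=\alpha+\sum_{i<j}(1+|x_{ij}|)^{-1},\qquad\tilde\psi=|\psi|+\alpha^{-1}|p\psi| .
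$$
Hardy's inequality gives $\|\lambda\Psi\|\leq C\|\Psi\|_1$, and Lemma~\ref{reg}~i) gives
\begin{equation}\label{psi}
\|p^2\psi\|\leq C\alpha^2,\qquad\int\lambda^d\tilde\psi^2\lesssim\alpha^{\min(d,3)},\qquad\int\lambda^d|\nabla V_\alpha|\tilde\psi^2\lesssim\alpha^{3+\min(d,1)} .
\end{equation}

\subsection{Products of clouds}

For a cloud $X$ with finitely many photons, let $X^\dagger(y)$ be the polynomial in creation operators, with spin matrices as coefficients, such that $X^\dagger(y)\Omega=e^{-iP_f\cdot y}X$. For a list $\bX=(X_1,\dots,X_N)$ we set
$$
[\bX]=\prod_jX_j^\dagger(x_j).
$$
The factors commute. When the photon numbers are bounded, $\|([\bX]Y)(x)\|\leq C\|Y(x)\|\prod_j\|X_j\|$. We write $v_i\bX$ for the list in which $X_i$ is replaced by $vX_i$, and similarly for other one-particle operators. We abbreviate by showing only the changes made to the list $(\phi_1,\dots,\phi_N)$. Thus $[v_j]$ has $v\phi$ in the place $j$, $[\phi_j']$ has $\phi'$ there, and $[v_i\phi_j']$ is obtained from $[\phi_j']$ by applying $v$ in the place $i$. The dressing operators are
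$$
\Gamma_0=[\phi_1,\dots,\phi_N],\qquad\Gamma=\Gamma_0+\sum_j[\phi_j']\cdot p_j .
$$
They preserve the statistics and the total momentum. Since $p\psi\in H^1$, the vector $\Gamma\psi$ is in the form domain of $K$.

The operators $H_f$ and $a(k)$ act on $[\bX]Y$ as derivations, and $p_jX^\dagger(x_j)=X^\dagger(x_j)p_j-(P_fX)^\dagger(x_j)$. Therefore
\begin{equation}\label{key}
K[\bX]Y=[\bX]M^0Y+\sum_j[(T_j-E_j)\bX]Y+\sum_j[v_j\bX]\cdot p_jY+\cI[\bX]Y,
\end{equation}
where the exchange term is
$$
\cI[\bX]Y=\sum_i\Big(-gz_i\,\mathsf A_i\cdot\Big([v_i\bX]+[\bX]\frac{p_i}{m_i^0}\Big)-gz_i\mu_i^0\,\sigma_i\cdot\mathsf B_i[\bX]+\frac{g^2z_i^2}{2m_i^0}\mathsf A_i^2[\bX]\Big)Y .
$$
Here $\mathsf A_i$ and $\mathsf B_i$ are $A^-(x_i)$ and $B^-(x_i)$, restricted to $|k|\geq\kappa$ and acting on all factors except the $i$-th cloud. Using $(T-E)\phi=0$, $(T-E)\phi'=-v\phi$ and $M\psi=0$, we get
\begin{equation}\label{KG}
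\begin{split}
K\Gamma\psi&=\mathcal R\psi+\cI\Gamma\psi,\\
\mathcal R&=\Gamma(M^0-M)+\sum_{i,j}[v_{i,b}\phi_{j,c}']\,p_{i,b}\,p_{j,c}+i\sum_j[\phi_j']\cdot\nabla_jV_\alpha .
\end{split}
\end{equation}
The operator $M^0-M$ is a combination of the $p_j^2$ with coefficients $\cO(g^2)$.

\subsection{Diagrams}

In a scalar product of two products of clouds, we list the contractions between different particles and resum the others. Wick's theorem gives
\begin{equation}\label{wick}
\begin{split}
\bra[\bX]\Omega,[\bX']\Omega\ket_\gF=\sum_{n\geq0}\frac1{n!}\sum_{i_1\neq j_1,\dots,i_n\neq j_n}\int&e^{i\sum_\ell k_\ell\cdot x_{i_\ell j_\ell}}\\
&\times\bigotimes_{l=1}^NX_l\big((k_\ell)_{i_\ell=l}\big)^*X_l'\big((k_\ell)_{j_\ell=l}\big)\,\d\uk .
\end{split}
\end{equation}
We call $k_\ell$ a \emph{line}. It joins the bra cloud $i_\ell$ to the ket cloud $j_\ell$, and the vector indices at its ends are contracted. Each $\mathsf A_i$ or $\mathsf B_i$ in $\cI$ produces a further line, a \emph{vertex line}. It joins a factor $\cS(g|k|)$, respectively $\cS(g|k|^2)$, located at $x_i$, to a ket cloud $j\neq i$.

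Hence $\bra\Gamma\psi,K\Gamma\psi\ket$ is a finite sum of \emph{diagrams}
$$
\bra p^q\psi,w\,p^{q'}\psi\ket\quad\text{or}\quad\bra p^q\psi,w\,(\nabla V_\alpha)\psi\ket,\qquad w(x)=\int e^{i\sum_\ell k_\ell\cdot x_{i_\ell j_\ell}}F(\uk)\,\d\uk,
$$
where $p^q$ is a monomial of degree $q$. Suppose that there is at least one line and that
$$
F=\cS\Big(g^o\,s^d\prod_\ell|k_\ell|^{-3/2}\Big),\qquad s=\sum_\ell|k_\ell| .
$$
We then say that the diagram has \emph{order} $o$, and \emph{dimension} $d+q+q'$ in the first case and $d+q+3$ in the second. These are lower bounds: a diagram of dimension $4$ also has dimension $3$. By Proposition~\ref{cloud}, each line contributes $2$ to the order.

\begin{lem}\label{count}
i) We have $\|w\|\lesssim g^o\lambda^d$ and $\|\nabla w\|\lesssim g^o\lambda^{d+1}$. This also holds if $F$ takes values in a Hilbert space.

ii) A diagram of dimension $3$ is $\lesssim g^o\alpha^3$.

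iii) A diagram of dimension $4$ is $\lesssim g^o\alpha^4$, provided that it contains a factor $p$ or $\nabla V_\alpha$, or has only one line.
\end{lem}

\begin{proof}
i) Use a smooth dyadic partition $|k_\ell|\sim t_\ell$, with $\cO(|\log\alpha|)$ pieces for each line. Each block is $\lesssim g^o\max_\ell t_\ell^d$. Let $t_\ell$ be the largest scale. If $t_\ell\leq\alpha$ this suffices. Otherwise the piece does not meet the sphere $|k_\ell|=\kappa$, and integration by parts in $k_\ell$ gains any power of $(1+t_\ell|x_{i_\ell j_\ell}|)^{-1}$. A derivative of $w$ raises $d$ by one.

ii), iii) Integration by parts in $x$ preserves the dimension and reduces us to $|q-q'|\leq1$, $q,q'\leq2$. It does not remove the last factor $p$. The claims now follow from i), \eqref{psi} and the Schwarz inequality, except for one line and $q=q'=0$ in iii). In that case the part $|k|\leq2\alpha$ of $w$ is $\lesssim g^o\alpha^4$. The remaining part has integral zero and is $\lesssim g^o(1+|r|)^{-4}(1+\alpha|r|)^{-1}$, where $r=x_{ij}$. It is integrated against a pair density with Lipschitz constant $C\alpha^4$ (Lemma~\ref{reg}), from which we may subtract its value at $r=0$.
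\end{proof}

\begin{lem}\label{dim3}
Every diagram in $\bra\Gamma\psi,K\Gamma\psi\ket$ with at least one line has dimension $3$.
\end{lem}

\begin{proof}
A cloud of $\Gamma\psi$ that carries a line contributes $1$ to the dimension: either it is $\phi$, and $d(\phi)=1$, or it is $\phi'$, and it comes with a factor $p$. A diagram from $\mathcal R$ has such a bra cloud, and $\mathcal R$ contributes $2$. A diagram from $\cI$ has a vertex line and such a ket cloud, which gives $2$. A second line is a vertex line or ends on a bra cloud, and adds $1$. If there is no second line, the vertex contains $p_i$, or $k\times\sigma_i$, or a factor $X^*vX'$. Since $\phi^*v\phi=0$, in the last case $X$ or $X'$ is $\phi'$ and brings one more $p$.
\end{proof}

\section{Energy of the dressed states}\label{S5}

We write $X\simeq Y$ if $\Re(X-Y)$ equals $\alpha^5$ times a local form, up to $o(\alpha^5)$.

\begin{prop}\label{energy}
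We have $\bra\Gamma\psi,K\Gamma\psi\ket\simeq\mathcal F(u)$, where
$$
\mathcal F(u)=\alpha^4\mathcal B(u)+\alpha^5\mathcal A_\alpha(u)+\frac2{3\pi}\Big(\alpha^3\kappa\|Ju\|^2+\alpha^5\mathcal D(u)\log\frac1\kappa\Big).
$$
\end{prop}

\begin{proof}
In all terms of size $o(\alpha^4)$ we may exchange bare and renormalized constants.

\underline{Step 1.} \emph{Diagrams without lines.} They come from $\mathcal R$. Those cubic in $p$ vanish by parity, and the quartic ones are $\lesssim g^4\alpha^4$. The quadratic ones have the coefficient $\frac1{2m_j^0}-\frac1{2m_j}-\beta_j$, which is given by \eqref{ren}. There remains
$$
\sum_j\bra p_{j,b}\psi,\ \phi_{j,b}'^*\phi_{j,c}'\ i(\partial_{j,c}V_\alpha)\psi\ket .
$$
Up to an error $\lesssim g^3$, the matrix $\phi_b'^*\phi_c'$ equals $\alpha\int_{|k|\geq\kappa}f_b'^*f_c'$. By \eqref{tree1}, the integrand is $(z/m^0)^2|k|^{-2}(G^2)_{bc}+\cO(|k|^{-2})$. By rotation covariance,
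$$
\int_{|k|\geq\kappa}f_b'^*f_c'\,\d k=\Big(\frac{2z^2}{3\pi(m^0)^2}\log\frac1\kappa+c'\Big)\delta_{bc}+ic''\epsilon_{bcl}\sigma_l+o(1).
$$
Also $\Re\bra p_j\psi,i(\nabla_jV_\alpha)\psi\ket=\frac12\alpha^4\bra\Delta_jV\ket_u$. The terms with $c'$ and $c''$ are local, so the diagrams without lines sum to
\begin{equation}\label{E0}
\simeq\frac2{3\pi}\sum_j\frac{z_j^2}{m_j^2}\Big(\alpha^3\kappa\|p_ju\|^2+\frac{\alpha^5}2\bra\Delta_jV\ket_u\log\frac1\kappa\Big).
\end{equation}

\underline{Step 2.} \emph{Diagrams with at least two lines.} Diagrams of order $5$ are $o(\alpha^5)$ by Lemmata~\ref{count} and \ref{dim3}. This disposes of three or more lines. It also allows the \emph{tree approximation} in the diagrams with two lines. By this we mean that kernels are replaced by their tree parts, a cloud $\phi$ without lines by $\Omega$, any other cloud without lines by $0$, and $M^0-M$ by $0$.

In this approximation a cloud $v\phi$ or $v\phi'$ must carry a line, and then it contributes a factor $s$ that was not counted in Lemma~\ref{dim3}. Hence the diagrams from $\mathcal R$ have dimension $4$. The same holds for the diagrams with a single vertex line, since the vertex contains $p_i$, $k\times\sigma_i$ or such a cloud. It holds as well for those from $\mathsf A_i^2$ whose lines end on two different clouds, or both on $\phi'$. By \eqref{tree2}, what is left after removing all parts of dimension $4$ is
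\begin{equation}\label{seagull}
-\alpha^2\sum_{i\neq j}\frac{z_i^2z_j^2}{2m_i^0m_j^0}\Big\bra\iint e^{i(k+k')\cdot x_{ij}}\frac{\mathrm{tr}\,G(k)^2G(k')^2}{|k|+|k'|}\,\d k\,\d k'\Big\ket_\psi .
\end{equation}

The parts of dimension $4$ that contain $p$ or $\nabla V_\alpha$ are $\lesssim\alpha^6$. In the others the integrand is $\alpha^2$ times a symbol of size $|k|^{-1}|k'|^{-1}$. Indeed, each end of a line gives $|k|^{-1/2}$, and outside \eqref{seagull} the factor $1/s$ of \eqref{tree2} occurs only together with a vertex $k\times\sigma_i$. In these terms and in \eqref{seagull} we may drop the restriction $|k|,|k'|\geq\kappa$, at the cost $\cO(\alpha^2\kappa^2)$. The kernels of dimension $4$ are then $\alpha^2$ times fixed functions bounded by $C(1+|x_{i_1j_1}|)^{-2}(1+|x_{i_2j_2}|)^{-2}$. They contribute $\cO(\alpha^6)$ if the two pairs differ, and $\simeq0$ otherwise, by Lemma~\ref{short}~i). With Lemmata~\ref{int} and \ref{short}~i), the diagrams of this step sum to
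\begin{equation}\label{E2}
\simeq-\frac{\alpha^5}{2\pi}\sum_{i<j}\frac{z_i^2z_j^2}{m_im_j}\Big\bra\frac{\mathbf 1_{|x_{ij}|>\alpha}}{|x_{ij}|^3}\Big\ket_u .
\end{equation}

\underline{Step 3.} \emph{Diagrams with one line: renormalization.} Such a diagram is $o(\alpha^5)$ if it has order $3$ and dimension $4$; we then call it negligible. Let the line join the ket cloud $j$ to the particle $i$. We introduce the operators
\begin{gather*}
F_j=e^{-ik\cdot x_j}(f+f_b'p_{j,b}),\qquad J_j=z_je^{-ik\cdot x_j}G\Big(\frac{p_j}{m_j^0}+i\mu_j^0k\times\sigma_j\Big),\\
\varrho_j=e^{-ik\cdot x_j}f_b'\Big(i\partial_{j,b}V_\alpha-\frac{k\cdot p_j}{m_j^0}p_{j,b}\Big),
\end{gather*}
where $f,f'$ are the kernels of particle $j$. Let $\tilde J_j$ be $J_j$ with $1/m^0_j$ replaced by $1/m^0_j-2\beta_j$, and $\mu_j^0$ by $\mu_j$. From \eqref{tree1} and $Gk=0$ we get $J_j(k)^*=J_j(-k)$ and
\begin{equation}\label{comm}
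[h^0_\alpha,F_j]+|k|F_j=J_j+\varrho_j .
\end{equation}
The operator $F_j$ contributes $1$ to the dimension, while $J_j$ and $D_j:=F_j-J_j/|k|$ contribute $2$.

Consider first a vertex line. The diagram vanishes or is negligible if a cloud $\phi'$ sits on a third particle, or in the bra at $j$, or in both the bra and the ket at $i$. The three remaining choices of the clouds at $i$ add up, by \eqref{kbeta}, to
$$
-gz_ie^{ik\cdot x_i}\Big(G\Big(\frac{p_i}{m^0}-i\varsigma\mu^0k\times\sigma_i\Big)-G_c\beta_{cb}\,p_{i,b}-G_c\beta_{bc}(p_i+k)_b\Big)=-g\tilde J_i^* .
$$
By \eqref{B1} and \eqref{B2}, the two choices of the ket cloud at $j$ add up to $gF_j+g(\tilde J_j-J_j)/|k|$, with a negligible error. Our diagrams give the product of these two sums with one term missing, namely the term with a ket cloud $\phi'$ at both $i$ and $j$. That term is absent from $\Gamma$.

Consider next the diagrams from $\mathcal R$. They have dimension $4$, and may be taken in the tree approximation, unless they come from $[v_l\phi_j']$ and all bra clouds except possibly the $i$-th are $\phi$. There are three such cases.

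If $l\neq i,j$, the diagram contains $\phi^*v\phi=0$.

If $l=j$, then \eqref{vX} and \eqref{B4} give $\phi^*(v_b\phi_c')(k)=-gk_bf_c'/m^0+\cS(g^2|k|)$, and the tree approximation is again valid.

If $l=i$, the diagram is negligible by \eqref{B4} when the bra cloud at $i$ is $\phi'$. When it is $\phi$, the factor at $i$ is $e^{ik\cdot x_i}\phi(k)^*v_b\phi\,p_{i,b}$. By \eqref{B3} this equals $gz_ie^{ik\cdot x_i}G_c\beta_{cb}\,p_{i,b}$, with a negligible error. The diagram is thus exactly the missing term.

The tree approximation of the diagrams from $\mathcal R$ is $\alpha\int\bra F_i\psi,\varrho_j\psi\ket\d k$. The product of $\tilde J_i-J_i$ with $D_j$ is negligible. Hence, up to $o(\alpha^5)$, the diagrams with one line sum to
$$
\alpha\sum_{i\neq j}\int_{|k|\geq\kappa}\Big(\bra F_i\psi,\varrho_j\psi\ket-\bra J_i\psi,F_j\psi\ket-\frac{\bra\tilde J_i\psi,\tilde J_j\psi\ket-\bra J_i\psi,J_j\psi\ket}{|k|}\Big)\d k .
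$$
We eliminate $\varrho_j$ by \eqref{comm}, and replace $h_\alpha^0$ by $h_\alpha$ with a negligible error. The sum becomes
\begin{equation}\label{one}
\alpha\sum_{i\neq j}\int_{|k|\geq\kappa}\Big(-\frac{\bra\tilde J_i\psi,\tilde J_j\psi\ket}{|k|}+|k|\bra D_i\psi,D_j\psi\ket+\bra F_i\psi,[h_\alpha,F_j]\psi\ket\Big)\d k .
\end{equation}

\underline{Step 4.} \emph{The Breit interaction.} In the first term of \eqref{one} we may replace $1/m_j^0-2\beta_j$ by $1/m_j$. If we set $\zeta=1$ and integrate over all $k$, this term is $\alpha^4\mathcal B(u)$, because
$$
\int\frac{e^{ik\cdot r}}{2\pi^2k^2}\,\d k=\frac1{|r|},\qquad\int\frac{P^\perp(k)e^{ik\cdot r}}{2\pi^2k^2}\,\d k=\frac{1+n\otimes n}{2|r|}\qquad(n=r/|r|).
$$
The correction due to $\zeta^2-1$ has a smooth symbol that vanishes near $k=0$. Its kernels therefore decay rapidly and have vanishing moments, and at $r=0$ they have the singularities of $\mathcal B$. The part with two factors $p$ is $\cO(\alpha^6)$, and the other parts are $\simeq0$ by Lemma~\ref{short}~ii), iii). In the region $|k|<\kappa$ we drop the spin terms and the phases, at the cost $\cO(\alpha^2\kappa^2)$. The first term of \eqref{one} is thus
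\begin{equation}\label{E1a}
\simeq\alpha^4\mathcal B(u)+\frac2{3\pi}\alpha^3\kappa\sum_{i\neq j}\frac{z_iz_j}{m_im_j}\bra p_iu,p_ju\ket .
\end{equation}

\underline{Step 5.} \emph{Retardation.} Insert $F_j=J_j/|k|+D_j$ in \eqref{one}. A commutator with $h_\alpha$ raises the dimension by $2$, so every term containing a factor $D$ has dimension $5$. In these terms we may use bare masses and drop the restriction $|k|\geq\kappa$. Their kernels are then $\alpha$ times fixed functions, whose Fourier transforms are symbols of size $|k|^{d-3}$. These functions are bounded by $C(1+|r|)^{-d}$, and their moments of degree less than $d-3$ vanish.

Reduce to $|q-q'|\leq1$ as before. The terms with $q+q'\geq2$ are $\lesssim\alpha^{11/2}$ by \eqref{psi}. Those with $q+q'=1$, $d=4$, or with $q+q'=0$, $d=5$, are $\simeq0$ by Lemma~\ref{short}~ii), iii). Among the terms with $\nabla V_\alpha$, those with $q=d=1$ are $\lesssim\alpha^6$. If $q=0$ and $d=2$, the force between $i$ and $j$ gives $\simeq0$ by Lemma~\ref{short}~i), and the other forces give $\cO(\alpha^6)$.

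It remains to treat $\alpha\sum_{i\neq j}\int k^{-2}\bra J_i\psi,(h_\alpha-\alpha^2e)J_j\psi\ket\d k$. We combine the terms $(i,j,k)$ and $(j,i,-k)$. They add up to $\bra[J_i^*,[h_\alpha,J_j]]\ket_\psi$, and only the potential between $i$ and $j$ survives in this double commutator. The integrations by parts are legitimate because $\psi$ is in $H^2$ and Lipschitz. We obtain
$$
-\alpha^2\sum_{i<j}\frac{z_i^2z_j^2}{m_i^0m_j^0}\bra U_1(x_{ij})\ket_\psi,\qquad U_1(r)=\Big(\partial_b\partial_c\frac1{|r|}\Big)\int_{|k|\geq\kappa}\frac{(G^2)_{bc}}{k^2}e^{ik\cdot r}\,\d k .
$$
By Lemmata~\ref{int} and \ref{short}~i), this is
\begin{equation}\label{E1b}
\simeq\frac2{3\pi}\alpha^5\sum_{i<j}\frac{z_i^2z_j^2}{m_im_j}\Big\bra4\pi\delta(x_{ij})\log\frac1\kappa-\frac{\mathbf 1_{|x_{ij}|>\alpha}}{|x_{ij}|^3}\Big\ket_u .
\end{equation}

Finally we add \eqref{E0}, \eqref{E2}, \eqref{E1a} and \eqref{E1b}, and use \eqref{D} and $\frac1{2\pi}+\frac2{3\pi}=\frac7{6\pi}$. The pair density is Lipschitz, so the limit in the definition of $\mathcal A_\alpha$ differs from the value at $\epsilon=\alpha$ by $\cO(\alpha)$.
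\end{proof}

\section{Estimates on the binding energy without soft photons}\label{S6}

We now correct $\Gamma\psi$ so that it becomes an almost exact minimizer. Let $\rho$ be the one-photon vector $\rho(k)=\sum_j\varrho_j\psi$, $|k|\geq\kappa$. Let
$$
w_0=-\alpha\sum_{i\neq j}\int e^{ik\cdot x_{ij}}\big(z_i\mu_i^0G(ik\times\sigma_i)\big)^*f_j(k)\,\d k=:\alpha\sum_{i<j}b_{ij}(x_{ij}).
$$
The matrices $b_{ij}$ do not depend on $\alpha$, and $\|b_{ij}(r)\|\leq C(1+|r|)^{-3}$. With $P_\cG^\perp$ the projection onto the complement of $\cG_\alpha$, we define
$$
\eta=-M^{-1}P_\cG^\perp w_0\psi,\qquad\Theta=-gM^{-1}\rho,\qquad\Phi_u=\Gamma\psi+\Gamma_0\eta+\Gamma_0\Theta .
$$
The inverses exist. Indeed $M\geq c(L+\alpha^2)$ on the particle states orthogonal to $\cG_\alpha$, by the Assumption. The same inequality holds on one-photon states with $|k|\geq\kappa$, with or without the statistics, since $\kappa\gg\alpha^2$.

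\begin{prop}\label{hard}
i) For $\|u\|=1$ we have
$$
\|\Phi_u\|^2=1+o(\alpha),\qquad\|\Phi_u-\Gamma_0\psi\|_+\lesssim\alpha^{3/2},\qquad\bra K\ket_{\Phi_u}\simeq\mathcal F(u).
$$

ii) Every $\Psi\in\gH^{(\kappa)}$ in the form domain can be written as $\Phi_u+\Upsilon$, with $u\in\cG$, $\|u\|\leq2\|\Psi\|$ and $\Pi_0\Upsilon\perp\cG_\alpha$. For such $\Upsilon$,
$$
\alpha\|\Upsilon\|_+^2\lesssim\bra K\ket_\Upsilon,\qquad|\bra\Upsilon,K\Phi_u\ket|\lesssim\alpha^{\frac52+\frac1{20}}\|u\|\,\bra K\ket_\Upsilon^{1/2}.
$$

iii) $\Sigma^{(\kappa)}=E_*+\cO(\alpha^4)$.
\end{prop}

We first prove three lemmata.

\begin{lem}\label{res}
We have $\|K\Gamma\psi-g\rho\|_-\lesssim\alpha^3$. If $Y$ has no photon, or exactly one photon with $\kappa\leq|k|\leq\Lambda$, then $\|K\Gamma_0Y-MY\|_-\lesssim g\|Y\|_1$.
\end{lem}

\begin{proof}
We use the following bounds.
\begin{itemize}
\item[(a)] $\|\Psi\|_-\leq g^{-1}\|\Pi_{\geq1}\Psi\|$ and $\|p\Psi\|_-\leq C\|\Pi_{\geq1}\Psi\|$.
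\item[(b)] By Hardy's inequality, $\|\Psi\|_-\leq C\|\lambda^{-1}\Pi_{\geq1}\Psi\|$. The same holds with $\lambda^{-1}$ replaced by any of the distances occurring in $V_\alpha$.
\item[(c)] If $\Pi_0X_i=0$, then $\|[\bX]Y\|_-\leq C\|H_f^{-1/2}X_i\|\,\|Y\|\prod_{j\neq i}\|X_j\|$. This is a pointwise bound on $H_f^{-1/2}[\bX]Y$, so the other clouds may depend on $x$.
\end{itemize}
Since $\|H_f^{-1/2}\Pi_{\geq1}X\|^2\leq\int|k|^{-1}\|X(k)\|^2\d k$, the first factor in (c) is $\lesssim g$ for $X_i=\Pi_{\geq1}\phi$, $v\phi$ and $P_f\phi$.

We go through \eqref{KG}. In $\Gamma(M^0-M)\psi$ we commute the third factor $p$, if there is one, to the left. Then (a) gives $g^{-1}\cdot g\cdot g^2\alpha^2=\alpha^3$. The terms $[v_i\phi_j']$ with $i\neq j$ are $\lesssim g^2\alpha^2$ by (c). For $i=j$, let $gf'$ also denote the one-photon tree part of $\phi'$, and write
$$
-m^0v\phi'=gP_ff'+P_f(\phi'-gf')+gzA^+\phi'+gzA^-\phi' .
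$$
The second and third terms are $\lesssim g^2$ after multiplication by $H_f^{-1/2}$, so (c) applies. The product containing the fourth term has a part with photons of norm $\lesssim g^3$, so (a) applies. In the first term we replace the other clouds by $\Omega$, with an error $\lesssim g^2\alpha^2$ by (c). This gives the kinetic part of $g\rho$. The last term of $\mathcal R$ gives the potential part of $g\rho$, with a pointwise error $\lesssim g^2\alpha\sum r^{-2}|\psi|$, where $r$ runs over the distances in $V_\alpha$. By (b), this error contributes $\lesssim\alpha^3$.

By Lemma~\ref{count}~i), $\mathsf A_i$ turns $\phi$ and $\phi'$ into clouds of norms $\lesssim g\lambda^2$ and $\lesssim g\lambda$. For $\mathsf B_i$ there is one more factor $\lambda$, and for $\mathsf A_i^2$ one more factor $g\lambda$. In $\cI\Gamma\psi$, the terms with a factor $p$ are thus pointwise $\lesssim g^2(\lambda^2|p\psi|+\lambda|\nabla^2\psi|)$, unless they contain $v\phi$. By (b) they contribute $\lesssim\alpha^3$. The terms containing $v\phi$ contribute $\lesssim g^3(\|\lambda^2\psi\|+\|\lambda p\psi\|)\lesssim\alpha^3$ by (c). In the remaining terms, the part with photons is pointwise $\lesssim g^3\lambda^3|\psi|$ by Proposition~\ref{cloud}~i), and (b) gives $\alpha^3$. This proves the first claim.

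For the second claim we use \eqref{key}. We have $M^0Y=p\cdot Y'+Y''$ with $\|Y'\|,\|Y''\|\leq C\|Y\|_1$. The operator $\Gamma_0-1$ is the sum of a number $\lesssim g^2$ and of products containing $\Pi_{\geq1}\phi$. Commuting $p$ to the left, we see from (a) and (c) that $(\Gamma_0-1)M^0Y$ obeys the claimed bound. So do $(M^0-M)Y$ and $[v_j]\cdot p_jY$. The terms of $\cI$ that act only on clouds are pointwise $\lesssim g^2\lambda^2(|Y|+|pY|)$. Those that annihilate the photon of $Y$ contain $gA^-Y$, $gA^-pY$ or $gB^-Y$, of norm at most $Cg\|Y\|_1$, and their part with photons has one more factor $g$. In both cases (a) concludes the proof.
\end{proof}

\begin{lem}\label{vac}
For particle wave functions $\chi,\chi'\in H^1$,
\begin{align}
|\bra\Gamma_0\chi,K\Gamma_0\chi'\ket-\bra\chi,M\chi'\ket|&\lesssim\alpha\|\chi\|_1\|\chi'\|_1,\label{V1}\\
|\bra\Gamma_0\chi,K\Gamma\psi\ket-\bra\chi,w_0\psi\ket|&\lesssim\alpha^3\|\chi\|_1.\label{V2}
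\end{align}
\end{lem}

\begin{proof}
By \eqref{wick}, $\phi^*\phi=1$ and $\phi^*v\phi=0$, the matrices $\bra\Gamma_0\Omega,\Gamma_0\Omega\ket_\gF-1$ and $\bra\Gamma_0\Omega,[v_j]\Omega\ket_\gF$ are $\lesssim g^2\lambda^2$, together with their gradients. Also $\cI\Gamma_0\chi'$ is pointwise $\lesssim g^2\lambda^2(|\chi'|+|p\chi'|)$. With \eqref{key} and Hardy's inequality this gives \eqref{V1}.

In \eqref{V2}, the diagrams without lines sum to $\cO(\alpha\kappa)\|p\chi\|\|p\psi\|$, as in Step~1 of Section~\ref{S5}. The others have dimension $3$. Those with $q'=1,2$ are $\lesssim g^2\|\lambda\chi\|\|\lambda^{2-q'}p^{q'}\psi\|\lesssim\alpha^3\|\chi\|_1$. For $q'=3$ we first integrate by parts once. Those with $\nabla V_\alpha$ are $\lesssim g^2\alpha\sum\|r^{-1}\chi\|\|r^{-1}\psi\|$. The remaining diagrams have $q'=0$, and their kernels sum to $w_0$ up to an error $\lesssim g^3\lambda^3$. This error contributes $\lesssim g^3\|\lambda\chi\|\|\lambda^2\psi\|$.
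\end{proof}

\begin{lem}\label{second}
We have $\|\eta\|_1,\|\Theta\|_1\leq C\alpha^{5/2}$, $\bra w_0\psi,\eta\ket\simeq0$ and $g\bra\rho,\Theta\ket\simeq0$.
\end{lem}

\begin{proof}
By Hardy's inequality and Lemma~\ref{reg}, for any matrix function $b$,
\begin{equation}\label{hardy}
\|(p^2+\alpha^2)^{-\frac12}\alpha b(x_{ij})\psi\|\leq C\alpha^{\frac52}\big\||r|b\big\|_{L^2(\R^3)} .
\end{equation}
This bounds $\eta$. Let $m_{ij}$ be the bare reduced mass. Let $t_{ij}$ be the Newton potential $2m_{ij}(-\Delta)^{-1}b_{ij}$, smoothly cut off at a radius $R$, and let $b_{ij}^R=-\Delta t_{ij}/2m_{ij}$. Then $\||r|(b_{ij}-b_{ij}^R)\|_2\to0$ as $R\to\infty$. By \eqref{hardy}, it suffices to consider $w_0^R=\alpha\sum b_{ij}^R(x_{ij})$ and to let $R\to\infty$ after $\alpha\to0$.

For $Z=\alpha\sum t_{ij}(x_{ij})\psi$, the equation $M\psi=0$ shows that $MZ-w_0^R\psi$ is $\cO(\alpha^{7/2})$ in the norm of \eqref{hardy}. Hence
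$$
\bra w_0^R\psi,M^{-1}P_\cG^\perp w_0^R\psi\ket=\bra w_0^R\psi,Z\ket+\cO(\alpha^6).
$$
On the right, two different pairs contribute $\cO(\alpha^8)$. Equal pairs give a local form by Lemma~\ref{short}~i). Its coefficients $\int(b_{ij}^R)^*t_{ij}$ converge as $R\to\infty$. Thus $\bra w_0\psi,\eta\ket\simeq0$.

Next write $\rho=\rho^V+\rho^{\rm kin}$ according to the two terms of $\varrho_j$. For each distance $r$ in $V_\alpha$ we have $M\geq c(r^{-2}+|k|)$. Therefore
$$
\alpha\bra\rho^V,M^{-1}\rho^V\ket\leq C\alpha\int_{|k|\geq\kappa}\frac{\d k}{|k|^3}\int_{\R^3}\frac{\alpha^2|r|^{-4}}{|r|^{-2}+|k|}\,\alpha^3\d r\leq C\alpha^6\kappa^{-\frac12}=o(\alpha^5).
$$
Further, $\rho^{\rm kin}(k)=\sum_je^{-ik\cdot x_j}\pi_j(k,p_j)\psi$, where $\pi_j$ is a homogeneous quadratic polynomial in $p_j$ with coefficients $\cO(|k|^{-1/2})$. The integrand of $\alpha^{-4}\bra\rho^{\rm kin},M^{-1}\rho^{\rm kin}\ket$ is thus bounded by $C|k|^{-2}\mathbf 1_{|k|\leq\Lambda}$. This bounds $\Theta$.

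Fix $k$. After scaling, $e^{ik\cdot x_j}Me^{-ik\cdot x_j}$ becomes $\alpha^2(h-e)-\alpha k\cdot p_j/m_j+|k|+k^2/2m_j$, whose inverse converges strongly to $\omega_j^{-1}$. The second derivatives of $u$ stay in a compact subset of $L^2$. The terms with $i\neq j$ therefore tend to zero by the Riemann-Lebesgue lemma. By dominated convergence,
$$
g\bra\rho,\Theta\ket=-\alpha^5\sum_j\Big\bra\int\omega_j^{-1}\pi_j(k,p_j)^*\pi_j(k,p_j)\,\d k\Big\ket_u+o(\alpha^5).
$$
The integral is a rotation covariant homogeneous quartic polynomial with values in the matrices on $\Sp_j$. It is thus a multiple of $p_j^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hard}]
Let $\|u\|=1$. We have $\|\eta\|\leq C\alpha^{3/2}$ and $\|\Theta\|\leq C\kappa^{-1/2}\alpha^{5/2}$. For $Y$ as in Lemma~\ref{res}, $\|\Gamma_0Y\|_+\lesssim\|Y\|_1+g\|Y\|$. Hence
\begin{equation}\label{Th}
\|\Gamma_0\Theta\|_+\lesssim\alpha^{2+\frac1{20}},
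\end{equation}
and $\Phi_u-\Gamma_0\psi$ is $\lesssim\alpha^{3/2}$ in both norms $\|\cdot\|$ and $\|\cdot\|_+$. Since $|\|\Gamma_0\psi\|^2-1|\lesssim\alpha^3$, the first two claims of i) follow.

Lemmata~\ref{res}, \ref{vac} and \ref{second} and the definitions of $\eta$ and $\Theta$ give
\begin{equation}\label{resid}
\|K\Phi_u\|_-\lesssim\alpha^3,\qquad|\bra\Gamma_0\chi,K\Phi_u\ket|\lesssim\alpha^{\frac52+\frac1{20}}\|\chi\|_1\quad\text{for }\chi\perp\cG_\alpha .
\end{equation}
For the second bound we also used $|\bra K\Gamma_0\chi,\Gamma_0\Theta\ket|\leq\|K\Gamma_0\chi\|_-\|\Gamma_0\Theta\|_+$. By \eqref{Th} and \eqref{resid}, $\bra\Gamma_0\eta+\Gamma_0\Theta,K\Phi_u\ket=o(\alpha^5)$. Using Lemma~\ref{res} and \eqref{V2} once more, we obtain
$$
\bra K\ket_{\Phi_u}=\bra K\Gamma\psi,\Phi_u\ket+o(\alpha^5)=\bra K\ket_{\Gamma\psi}+\bra w_0\psi,\eta\ket+g\bra\rho,\Theta\ket+o(\alpha^5).
$$
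Proposition~\ref{energy} and Lemma~\ref{second} complete the proof of i).

On particle states, $\Pi_0\Gamma_0$ is multiplication by a number $\gamma_0=1+o(1)$, and $\Pi_0\Phi_u=\gamma_0(\psi+\eta)$ with $\eta\perp\cG_\alpha$. This gives the decomposition in ii). It also shows that every vector of the form domain can be written as $\Gamma_0\chi+\Xi$ with $\Pi_0\Xi=0$.

Let $\delta=E_*-\Sigma^{(\kappa)}$. Then $|\delta|\leq C\alpha$, and the spectrum of $K+\delta$ on $\gH^{(\kappa)}$ begins at $0$. Proposition~\ref{gap}~i), iii) gives
$$
\|\Xi\|_+^2\leq C\frac\alpha\kappa\bra K+\delta\ket_\Xi .
$$
By Lemma~\ref{res} and the bound (c) in its proof, $\|(K+\delta)\Gamma_0\chi\|_-\lesssim g\|\chi\|_1$. Since $g^2\alpha/\kappa=\alpha^{1/10}$, the Schwarz inequality and \eqref{V1} yield
\begin{equation}\label{coer}
\bra K+\delta\ket_{\Gamma_0\chi+\Xi}\geq\bra M\ket_\chi+\delta\|\Gamma_0\chi\|^2-o(1)\|\chi\|_1^2+\tfrac12\bra K+\delta\ket_\Xi .
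\end{equation}
We have $\|\chi\|_1^2\leq C\bra M+\alpha^2\ket_\chi$. If $\delta\geq c\alpha^2$ along a sequence $\alpha\to0$, then \eqref{coer} would bound $K+\delta$ below by a positive number, which is impossible. On the other hand $-\delta\lesssim\alpha^3$, by \eqref{V1} with $\chi=\chi'=\psi$. Thus $\delta=o(\alpha^2)$. For $\Upsilon=\Gamma_0\chi+\Xi$ with $\chi\perp\cG_\alpha$, inequality \eqref{coer} now gives
$$
\bra K\ket_\Upsilon\geq c\Big(\|\chi\|_1^2+\frac\kappa\alpha\|\Xi\|_+^2\Big).
$$
Together with \eqref{resid}, this proves ii). Finally iii) follows from i), ii) and $\mathcal F(u)=\cO(\alpha^4)$.
\end{proof}

\section{Proof of the main theorem}\label{S7}

\subsection{Reduction to second order in the soft photons}

By Proposition~\ref{gap}~ii), $\Sigma=\Sigma^{(\tau)}+\cO(\alpha^{11/2})$. We therefore work on $\gH^{(\tau)}=\gH^{(\kappa)}\oplus\gH_\s$, where $H^{(\tau)}-E_*=K+W$ with $W=H^{(\tau)}-H^{(\kappa)}$. The operator $K$ preserves this decomposition and commutes with $H_\s:=H_f^{<\kappa}$. The form of $W$ vanishes on $\gH^{(\kappa)}$.

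Since $\alpha^4\ll\tau$, Propositions~\ref{gap}~i) and \ref{hard}~iii) give $K\geq\frac14H_\s\geq\frac\tau4$ on $\gH_\s$. Hence $L+\alpha\leq C(\alpha/\tau)K$ there, and Proposition~\ref{gap}~ii) yields
\begin{equation}\label{Ws}
|\bra W\ket_{\Psi_\s}|\leq C\alpha(\kappa/\tau)^{\frac12}\bra K\ket_{\Psi_\s}=C\alpha^{\frac15}\bra K\ket_{\Psi_\s},\qquad\Psi_\s\in\gH_\s .
\end{equation}
Let $\|\Psi\|_\s=\|K^{-1/2}\Psi\|$ on $\gH_\s$. When we apply this norm to one term of a sum over particles, we first project that term onto the subspace with the prescribed statistics. Again by Proposition~\ref{gap}~ii),
\begin{equation}\label{Wh}
\|W\Psi\|_\s\leq Cg\kappa^{\frac12}\|\Psi\|_+,\qquad\Psi\in\gH^{(\kappa)} .
\end{equation}

\subsection{The Bethe logarithm}

\begin{lem}\label{soft}
For $\|u\|=1$,
$$
\|W\Phi_u\|_\s^2=\frac2{3\pi}\Big(\alpha^3\kappa\|Ju\|^2-\alpha^5\Big\bra Ju,(h-e)\log\frac\kappa{\alpha^2(h-e)}\,Ju\Big\ket\Big)+o(\alpha^5).
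$$
\end{lem}

\begin{proof}
On vectors with exactly one soft photon, both $\|\Psi\|_\s$ and $\|p\Psi\|_\s$ are at most $C\|H_\s^{-1/2}\Psi\|$, because $H_\s p^2\leq CH_\s(K+\alpha)\leq CK$. Let $Y$ have exactly one photon, which is soft. We claim that
\begin{equation}\label{vsoft}
\|[v_j]Y\|_\s\lesssim g\,\|H_f^{-\frac12}(p^2+\kappa)^{\frac12}Y\| .
\end{equation}
Indeed, \eqref{key} gives
$$
[v_j]Y=-K[\phi_j']Y+[\phi_j']M^0Y+\sum_i[v_i\phi_j']\cdot p_iY+\cI[\phi_j']Y .
$$
The first term has a norm at most $C\|[\phi_j']Y\|_+\lesssim g(\|Y\|+\|pY\|)$. In the second we commute one factor $p$ to the left. The last is pointwise $\lesssim g^2\lambda(|Y|+|pY|)$, since $\cI$ does not act on soft photons. The two bounds stated at the beginning then give \eqref{vsoft}.

Let $y$ be the one-photon vector
$$
y(k)=-g\sum_j\frac{z_j}{m_j}e^{-ik\cdot x_j}G(k)p_j\psi,\qquad\alpha^{11/5}\leq|k|<\kappa,
$$
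and let $Z=M^{-1}y$. Here $M\geq|k|/2$, and $\|H_f^{-1/2}y\|\leq Cg\alpha\kappa^{1/2}=C\alpha^{49/20}$. We show that
\begin{equation}\label{two}
\|W\Phi_u-\Gamma_0y\|_\s\lesssim\alpha^{13/5},\qquad\|K\Gamma_0Z-\Gamma_0y\|_\s\lesssim\alpha^{13/5}.
\end{equation}

For the first bound, \eqref{Wh} and Proposition~\ref{hard}~i) allow us to replace $\Phi_u$ by $\Gamma_0\psi$. The Zeeman term and the two-photon term of $W$ contribute $\cO(g\kappa^{3/2})$. With $A_\s^+$ the part of $A^+$ with $\tau\leq|k|<\kappa$, what remains is
$$
-g\sum_jz_jA_\s^+(x_j)\cdot\Big(\Gamma_0\frac{p_j}{m_j^0}+[v_j]-\frac{gz_j}{m_j^0}\mathsf A_j\Gamma_0\Big)\psi .
$$
The second term is $\lesssim g^2\kappa$ by \eqref{vsoft}, and the third is $\lesssim g^3\kappa^{1/2}\|\lambda^2\psi\|$. In the first term, the photons with $|k|<\alpha^{11/5}$ contribute $\cO(\alpha^{13/5})$, and the change from $m_j^0$ to $m_j$ contributes less.

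For the second bound, $\|(p^2+\kappa)Z(k)\|\leq C(\kappa/|k|)\|y(k)\|$ gives $\|H_f^{-1/2}(p^2+\kappa)Z\|\leq C\alpha^{43/20}$. By \eqref{key},
$$
K\Gamma_0Z-\Gamma_0y=\Gamma_0(M^0-M)Z+\sum_j[v_j]\cdot p_jZ+\cI\Gamma_0Z .
$$
Each term is $\lesssim g\alpha^{43/20}$. For the second we use \eqref{vsoft}. The third is pointwise $\lesssim g^2\lambda^2(|Z|+|pZ|)$, and Sobolev's inequality in $\R^3$ gives $\|\lambda^2Z\|\leq C\alpha^{-1/2}\|(p^2+\alpha^2)Z\|$. This proves \eqref{two}.

Since $\frac{49}{20}+\frac{13}5>5$, we conclude that
$$
\|W\Phi_u\|_\s^2=\bra\Gamma_0y,\Gamma_0Z\ket+o(\alpha^5)=\bra y,M^{-1}y\ket+o(\alpha^5).
$$
Let $\bar x=0$ in case (S), and let $\bar x$ be the center of mass in case (D). Replacing $e^{-ik\cdot x_j}$ by $e^{-ik\cdot\bar x}$ in $y$ costs $\cO(\alpha^2\kappa^2)$. After conjugation with $e^{-ik\cdot\bar x}$ and scaling, $M$ becomes $\alpha^2(h-e)+|k|(1+\cO(\alpha))$. The region $|k|<\alpha^{11/5}$ can be restored at the cost $\cO(\alpha^{26/5})$. Hence
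$$
\bra y,M^{-1}y\ket=\frac{2\alpha^3}{3\pi}\int_0^\kappa\Big\bra Ju,\frac t{\alpha^2(h-e)+t}\,Ju\Big\ket\d t+o(\alpha^5).
$$
For $\xi\geq0$ we have $\int_0^\kappa\frac{t\,\d t}{\xi+t}=\kappa-\xi\log\frac\kappa\xi-\xi\log(1+\frac\xi\kappa)$. The last term is at most $C\xi^{5/4}\kappa^{-1/4}$. By Lemma~\ref{reg}~iii), it contributes $\cO(\alpha^5(\alpha^2/\kappa)^{1/4})=o(\alpha^5)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\mathcal C$ be the local form implicit in Proposition~\ref{hard}~i). Let $\mathcal E(u)$ be the quadratic form between the braces in \eqref{eq:main}, and let $\epsilon_\alpha=\cO(\alpha^4)$ be its minimum. In the difference of Proposition~\ref{hard}~i) and Lemma~\ref{soft}, both $\kappa$ and $\log\kappa$ cancel, and we get
\begin{equation}\label{eff}
\bra K\ket_{\Phi_u}-\|W\Phi_u\|_\s^2=\mathcal E(u)+o(\alpha^5)\|u\|^2 .
\end{equation}

Write a vector of $\gH^{(\tau)}$ as $\Psi=\Phi_u+\Upsilon+\Psi_\s$, with $\Psi_\s\in\gH_\s$ and $u,\Upsilon$ as in Proposition~\ref{hard}~ii). By \eqref{Ws} and $|\epsilon_\alpha|\leq C\alpha^{1/2}\tau$,
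$$
\min_{\Psi_\s}\bra K+W-\epsilon_\alpha\ket_\Psi=\bra K-\epsilon_\alpha\ket_{\Phi_u+\Upsilon}-\big(1+\cO(\alpha^{\frac15})\big)\|W(\Phi_u+\Upsilon)\|_\s^2 .
$$
Lemma~\ref{soft} gives $\|W\Phi_u\|_\s^2\leq C\alpha^{49/10}\|u\|^2$, so the relative error $\alpha^{1/5}$ is harmless. By \eqref{Wh} and Proposition~\ref{hard}~ii),
$$
\|W\Upsilon\|_\s^2\lesssim\kappa\bra K\ket_\Upsilon,\qquad\|\Upsilon\|^2\lesssim\alpha^{-2}\bra K\ket_\Upsilon .
$$
All cross terms between $\Phi_u$ and $\Upsilon$ are therefore $o(\alpha^{5/2})\|u\|\bra K\ket_\Upsilon^{1/2}$. With \eqref{eff} and $\|\Phi_u\|^2=(1+o(\alpha))\|u\|^2$ we arrive at
$$
\min_{\Psi_\s}\bra K+W-\epsilon_\alpha\ket_\Psi=\mathcal E(u)-\epsilon_\alpha\|u\|^2+o(\alpha^5)\|u\|^2+(1+o(1))\bra K\ket_\Upsilon .
$$
The right hand side is at least $-o(\alpha^5)\|\Psi\|^2$. It is $o(\alpha^5)$ if $\Upsilon=0$ and $u$ is a normalized minimizer of $\mathcal E$, and in that case $\|\Psi\|\geq\frac12$. We have shown that
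\begin{equation}\label{final}
\Sigma=\sum_jE_j+\alpha^2e+\epsilon_\alpha+o(\alpha^5).
\end{equation}
For a single free particle with $Q=0$ we have $e=\epsilon_\alpha=0$, so \eqref{final} gives $\inf\mathrm{spec}(T_j(0))=E_j+o(\alpha^5)$. Inserting this in \eqref{final} proves the theorem. \qed

\appendix

\section{Proof of Proposition~\ref{gap}}\label{A}

We use $\|a(F)\Psi\|\leq\||k|^{-1/2}F\|\,\|H_f^{1/2}\Psi\|$ and $\|a^*(F)\Psi\|\leq\|a(F)\Psi\|+\|F\|\|\Psi\|$. Let $A_<$ and $B_<$ be the parts of the fields with $t'\leq|k|<t$. Then
\begin{gather*}
\|A_<^-\Psi\|+t^{-1}\|B_<^-\Psi\|\leq Ct^{\frac12}\|(H_f^{<t})^{\frac12}\Psi\|,\\
\|p\Psi\|+g\|A^\pm\Psi\|\leq C\|\Psi\|_+ ,
\end{gather*}
and the second bound holds for any part of $A^\pm$. Up to taking adjoints, each term of $H^{(t')}-H^{(t)}$ has $gA_<^+$ or $gB_<^+$ on the left. Only such terms act on $\gH^{(t)}$. This proves the first claim of ii). Comparing with the uncoupled operator $H^{(\Lambda)}$ and using Hardy's inequality, we get $cL-C\alpha\leq H^{(t)}\leq C(L+\alpha)$, for any total momentum. A trial state without photons gives $\Sigma^{(t)}\leq C\alpha^2$.

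In case (S) the photons with $|k|<t$ decouple from $H^{(t)}$, and $H^{(t)}\geq\Sigma^{(t)}+H_f^{<t}$. In case (D) they carry a momentum $P$ with $|P|\leq H_f^{<t}$, and the rest of the system has the total momentum $\alpha Q-P$. Let $\Psi$ be a normalized state of the rest with energy at most $\Sigma^{(t)}$. Then $\|\Psi\|_+\leq Cg$, and taking the mean total momentum we find $|P|\leq Cg$. Multiplication by $e^{iP\cdot\sum x_j/N}$ gives a state of total momentum $\alpha Q$ and changes the energy by at most $Cg|P|$. Hence the energy of $\Psi$ is at least $\Sigma^{(t)}-Cg|P|$. This proves the remaining claims of i).

From i) and the first claim of ii) we obtain, for small $\alpha$,
\begin{equation}\label{A1}
H^{(t')}-\Sigma^{(t)}\geq\tfrac34\big(H^{(t)}-\Sigma^{(t)}\big)-C\alpha t(\alpha+t^2).
\end{equation}
The forms of $H^{(t')}$ and $H^{(t)}$ agree on $\gH^{(t)}$, so $\Sigma^{(t')}\leq\Sigma^{(t)}$. This completes ii).

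For $t\geq\Lambda$ there is no coupling. The argument for i), applied to all photons, gives $H^{(t)}\geq\Sigma^{(t)}+\frac12H_f$, and hence iii). Assume iii) for $t$, and let $\Xi\in\gH^{(t/2)}$ with $\Pi_0\Xi=0$. The operator $H^{(t)}-\Sigma^{(t)}$ preserves $\gH^{(t)}$, and by i) it is at least $t/4$ on $\gH^{(t/2)}\ominus\gH^{(t)}$. Thus $\bra H^{(t)}-\Sigma^{(t)}\ket_\Xi\geq\frac t8\|\Xi\|^2$. By \eqref{A1},
$$
\bra H^{(t/2)}-\Sigma^{(t/2)}\ket_\Xi\geq\Big(\frac3{32}-C\alpha\Big)t\|\Xi\|^2\geq\frac t{16}\|\Xi\|^2 .
$$
This proves iii) by induction. \qed

\section{Ground state of $T$: proof of Proposition~\ref{cloud}}\label{B}

In this proof $\phi$, $\phi'$ and their kernels are measured in the form norm $\|X\|_{\rm f}=\|(1+H_f+P_f^2)^{1/2}X\|$, for which $\|vX\|\leq C\|X\|_{\rm f}$. Let $\bar k=\sum_ik_i$ and
$$
R=R(\uk)=\big(T^{(\kappa)}(-\bar k)+s-E\big)^{-1}=(T-E+\omega-\bar k\cdot v)^{-1}.
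$$
By Proposition~\ref{gap}~i), $R^{-1}\geq s/2$. For $|k_i|\leq\Lambda$ we thus have $\|RX\|_{\rm f}\leq C_ns^{-1}\|X\|$. By the resolvent formula, each derivative in $k_i$ costs a factor $C|k_i|^{-1}$. Therefore the bounds below hold together with their derivatives.

Let $\sj(k)=zG(k)(v+i\mu^0k\times\sigma)$. If $(T-E)X=Y$, the pull-through formula gives
\begin{equation}\label{pull}
\begin{split}
R^{-1}X(\uk)=Y(\uk)&+g\sum_i\Big(\sj(k_i)-\frac z{m^0}G(k_i)\bar k\Big)X(\uk^i)\\
&-\frac{g^2z^2}{m^0}\sum_{i<l}G(k_i)G(k_l)X(\uk^{il}),
\end{split}
\end{equation}
where superscripts indicate omitted variables. For any $X$,
\begin{equation}\label{vX}
(v_bX)(\uk)=\Big(v_b-\frac{\bar k_b}{m^0}\Big)X(\uk)-\frac{gz}{m^0}\sum_iG_b(k_i)X(\uk^i).
\end{equation}
We apply \eqref{pull} with $(X,Y)=(\phi,0)$ and $(\phi',-v\phi)$. In particular $\phi(k)$ and $\phi'(k)$ vanish for $|k|\geq\Lambda$. The equations for $\phi$ and $\phi'$ also give
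\begin{equation}\label{Rv}
Rv\phi=-\phi'+R(\omega-\bar k\cdot v)\phi',\qquad R\phi=\omega^{-1}\big(\phi+R\,\bar k\cdot v\phi\big).
\end{equation}

By the first of these identities, $\|Rv\phi\|_{\rm f}\leq C\|\phi'\|_{\rm f}$. For $n=1$, equations \eqref{pull} and \eqref{vX} then yield successively
$$
\|\phi(k)\|_{\rm f}\leq Cg|k|^{-\frac12}(1+\|\phi'\|_{\rm f}),\qquad\|\phi'(k)\|_{\rm f}\leq Cg|k|^{-\frac32}(1+\|\phi'\|_{\rm f}).
$$
Since $\Pi_0\phi'=0$, we get
$$
\|\phi'\|_{\rm f}^2\leq C\int\|\phi'(k)\|_{\rm f}^2\,\d k\leq Cg^2|\log\kappa|(1+\|\phi'\|_{\rm f})^2 .
$$
The left hand side is finite because of the gap. Hence $\|\phi'\|_{\rm f}\lesssim g$, and then $\|\phi-\Omega\|_{\rm f}\lesssim g$. As $\|v\Omega\|\leq Cg$, the norm bounds in i) follow, and so do the bounds on the kernels for $n=1$. For $n\geq2$ they follow by induction from \eqref{pull} and \eqref{vX}, first for $\phi$ and $v\phi$ and then for $\phi'$ and $v\phi'$. Indeed, each factor $G(k_i)$ multiplies the weight by $|k_i|\leq s$, and $R$ divides it by $s$.

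By \eqref{Rv}, $\|Rv\phi\|_{\rm f}\lesssim g$ and $\|R\Omega-\omega^{-1}\Omega\|_{\rm f}\lesssim g/s$. For $n=1,2$ we make the following replacements in \eqref{pull} and \eqref{vX}: $Rv\phi$, $\phi'$ and $v\Omega$ by $0$; $\phi$ by $\Omega$; the kernels already treated by their tree parts; and $R\Omega$ by $\omega^{-1}\Omega$. Each replacement produces an error of the same weight with one more factor $g$. This proves i). It also shows that the tree kernels solve \eqref{pull} and \eqref{vX} with $g=1$, with $R^{-1}$ replaced by $\omega$, and with the operator $v$ on the right hand sides replaced by $0$.

For $n=1$ this gives \eqref{tree1}. For $n=2$, the coefficient of $X(\uk^i)$ in \eqref{pull} is now $\cS(|k_i|s)$, and $\omega^{-1}-s^{-1}$ is bounded. This gives \eqref{tree2}. Then \eqref{vX} gives $(v\phi)^{\rm tr}(k,k')=\cS(s^2)$, and \eqref{pull} gives $f'(k,k')=\cS(s)$. The other claims of ii) follow from \eqref{vX}.

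To prove iii), let $n=1$. From $\phi(k)=gR\,\sj\phi$ and \eqref{Rv},
$$
(v_b\phi)^*\phi(k)=-g\phi_b'^*\,\sj\phi+\big((\omega-k\cdot v)\phi_b'\big)^*\phi(k),
$$
which is \eqref{B3}. Similarly $(v\phi)^*\phi'(k)=(Rv\phi)^*R^{-1}\phi'(k)$, and $R^{-1}\phi'(k)=\cS(g|k|)$ by \eqref{pull}. This is \eqref{B4}. Finally we multiply \eqref{pull} by $\phi^*$ and use \eqref{vX}:
\begin{align*}
\omega\,\phi^*\phi(k)&=k_b(v_b\phi)^*\phi(k)+gz\varsigma\mu^0G(ik\times\sigma),\\
\omega\,\phi^*\phi_b'(k)&=k_c(v_c\phi)^*\phi_b'(k)-(v_b\phi)^*\phi(k)+\frac{k_b\,\phi^*\phi(k)+gzG_b}{m^0}-gzG_c\beta_{cb}.
\end{align*}
The numbers $\beta$, $\nu$ and $1-\varsigma$ are $\lesssim g^2$ in absolute value, by i). Inserting \eqref{B3}, \eqref{B4} and \eqref{kbeta}, we obtain \eqref{B1} and \eqref{B2}. \qed

\section{Technical results}\label{C}

Fix a pair $i,j$. We use $r=x_{ij}$ and the positions $y=(x_l)_{l\neq i}$ as coordinates; in case (D) we set $x_j=0$. The pair densities are the matrices on $\Sp$
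$$
\mathsf n(r)=\int u\,u^*\,\d y,\qquad\mathsf n'(r)=\int(\nabla_xu)\,u^*\,\d y .
$$
Let $c_{ij}=z_iz_jm_im_j/(m_i+m_j)$.

\begin{lem}\label{reg}
Uniformly in small $\alpha$ and in normalized $u\in\cG$, the following holds.

i) The functions $u$ stay in a compact subset of $H^2$, and $|u|+|\nabla u|\leq Ce^{-c|x|}$. In case (D), $|x|$ stands for $\max|x_{ij}|$.

ii) $\mathsf n$ is bounded and Lipschitz, $\mathsf n'$ is bounded, and for $|r|\leq1$
\begin{align*}
\mathsf n(r)&=(1+2c_{ij}|r|)\,\mathsf n(0)+\ell\cdot r+\cO(|r|^{3/2}),\\
\mathsf n'(r)&=\ell'+c_{ij}(\nabla_x|r|)\,\mathsf n(0)+\cO(|r|^{1/2}),
\end{align*}
with bounded matrices $\ell,\ell'$ independent of $r$.

iii) $\|(h-e)^{5/8}Ju\|\leq C$.
\end{lem}

\begin{proof}
The operator $h$ depends analytically on the masses, with the fixed domain $H^2$. This gives the compactness. Since $e$ is a discrete eigenvalue with a uniform gap, the Combes-Thomas argument \cite{CT} gives $\|e^{c|x|}u\|\leq C$.

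We factor out the cusps as in \cite{HHS}. Let $\theta$ be smooth and compactly supported, with $\theta(t)=t$ on $[0,1]$, and let
$$
F=\sum_{i<j}c_{ij}\theta(|x_{ij}|)+\sum_{j,l}m_jz_jZ_l\,\theta(|x_j-R_l|).
$$
Then $\nabla F$ and $V-\sum_j\Delta_jF/2m_j$ are bounded. Hence $\varphi=e^{-F}u$ solves an elliptic equation with constant principal part and bounded coefficients. The interior $W^{2,p}$ estimates bound the $C^{1,1/2}$ norm of $\varphi$ on a unit ball by its $L^2$ norm on the double ball. This proves i).

In $\nabla u=(\nabla F)u+e^F\nabla\varphi$ we separate the term $c_{ij}(\nabla|r|)u$. Every other term changes by $\cO(|r|^{1/2})$ in $L^1(\d y)$ between $0$ and $r$. For the other cusps this follows from $\big|\frac{\xi+r}{|\xi+r|}-\frac\xi{|\xi|}\big|\leq2|r|/|\xi|$. We obtain the formula for $\mathsf n'$, and by integration the one for $\mathsf n$.

Finally, $(h-e)Ju=[V,J]u$ is a sum of terms bounded by $Ct^{-2}e^{-c|x|}$, where $t$ is one of the distances in $V$. These terms are bounded in $H^{-3/4}$, by the Hardy inequality $\|t^{-3/4}\chi\|\leq C\|\chi\|_{H^{3/4}}$. By interpolation, the domain of $(h-e)^{3/8}$ is $H^{3/4}$. This proves iii).
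\end{proof}

\begin{lem}\label{short}
Let $w(r)$ be a rotation covariant kernel with values in the matrices on $\Sp_i\otimes\Sp_j$, which depends only on $\zeta$ and on the two species.

i) If $w\in L^1$, then $\alpha^2\bra\psi,w(x_{ij})\psi\ket\simeq0$.

ii) If $w\in L^1$ is vector valued and $\int w=0$, then $\alpha\bra\psi,w(x_{ij})\cdot p_l\psi\ket\simeq0$ for $l\in\{i,j\}$.

iii) Let $w$ be the sum of an integrable function, a multiple of $\delta$, and a compactly supported principal value kernel of size $|r|^{-3}$. If $|r|w\in L^1$ and $w$ annihilates affine functions, then $\alpha\bra\psi,w(x_{ij})\psi\ket\simeq0$.
\end{lem}

\begin{proof}
After scaling, the three expressions are $\alpha^5$ times the traces of
\begin{gather*}
\int w(r)\,\mathsf n(\alpha r)\,\d r,\qquad-i\int w(r)\cdot\big(\mathsf n_l'(\alpha r)-\ell_l'\big)\d r,\\
\alpha^{-1}\int w(r)\big(\mathsf n(\alpha r)-\mathsf n(0)-\alpha\ell\cdot r\big)\d r .
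\end{gather*}
By Lemma~\ref{reg}~ii) and dominated convergence, these equal $S\,\mathsf n(0)+o(1)$. Here $S$ is respectively $\int w$, $-ic_{ij}\int w\cdot\nabla_l|r|$ and $2c_{ij}\int|r|w$, with $c_{ij}$ taken at the bare masses. The Hermitian part of $S$ commutes with rotations. It is therefore a real combination of $1$ and $\sigma_i\cdot\sigma_j$.
\end{proof}

Let $U_1$ be as in Step~5 of Section~\ref{S5}, and let $U_2(r)$ be the double integral in \eqref{seagull}, taken over all $k,k'$, with $x_{ij}=r$.

\begin{lem}\label{int}
There are radial functions $w_1,w_2\in L^1(\R^3)$, depending only on $\zeta$, such that
\begin{align*}
U_1(r)&=-\frac83\Big(\int_\kappa^\infty\zeta^2(t)\frac{\d t}t\Big)\delta(r)+\frac2{3\pi}\frac{\mathbf 1_{|r|>1}}{|r|^3}+w_1(r)+\cO\Big(\frac{\kappa^2}{|r|}\Big),\\
U_2(r)&=\frac1{2\pi}\frac{\mathbf 1_{|r|>1}}{|r|^3}+w_2(r).
\end{align*}
\end{lem}

\begin{proof}
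Let $n=r/|r|$, and let $j_0,j_1,j_2$ be the spherical Bessel functions at $|k||r|$. The average of $P^\perp(k)e^{ik\cdot r}$ over the directions of $k$ is $\frac23j_0+(n\otimes n-\frac13)j_2$. Since $\partial_b\partial_c|r|^{-1}=\mathrm{p.v.}\,(3n_bn_c-\delta_{bc})|r|^{-3}-\frac{4\pi}3\delta_{bc}\delta(r)$, the distribution $U_1$ is the sum of the stated $\delta$ term and
$$
\frac2{\pi|r|^3}\int_\kappa^\infty\zeta^2(t)\,j_2(t|r|)\frac{\d t}t .
$$
The first claim follows from $|j_2(t)|\leq C\min(t^2,t^{-1})$ and $\int_0^\infty j_2(t)\,\d t/t=\frac13$.

The function $U_2$ is bounded, and
$$
U_2(r)=\int_0^\infty\mathrm{tr}\,\Delta_\zeta(t,r)^2\,\d t,\qquad\Delta_\zeta(t,r)=\int G(k)^2e^{ik\cdot r-t|k|}\,\d k .
$$
Let $\Delta_1$ be the same matrix with $\zeta=1$. It is homogeneous of degree $-2$ in $(t,r)$. The angular average above has the eigenvalues $2j_1/(|k||r|)$ and, twice, $j_0-j_1/(|k||r|)$. For $|r|=1$ the eigenvalues of $\pi\Delta_1$ are therefore $2\xi_1$ and, twice, $\xi_0-\xi_1$, where
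$$
\xi_0=\frac1{1+t^2},\qquad\xi_1=\int_0^1\frac{y^2\,\d y}{y^2+t^2}.
$$
From $\int_0^\infty\frac{y^2y'^2\,\d t}{(y^2+t^2)(y'^2+t^2)}=\frac\pi2\frac{yy'}{y+y'}$ we get
$$
\int_0^\infty\xi_0^2=\frac\pi4,\qquad\int_0^\infty\xi_0\xi_1=\frac\pi2(1-\log2),\qquad\int_0^\infty\xi_1^2=\frac\pi3(1-\log2).
$$
Hence
$$
\int_0^\infty\mathrm{tr}\,\Delta_1^2\,\d t=\frac1{\pi^2|r|^3}\int_0^\infty(2\xi_0^2-4\xi_0\xi_1+6\xi_1^2)\,\d t=\frac1{2\pi|r|^3}.
$$
Since $1-\zeta^2$ vanishes near $0$, integration by parts shows that $\Delta_\zeta-\Delta_1=\cO(e^{-ct}|r|^{-4})$ for $|r|\geq1$. This proves the second claim.
\end{proof}

\end{document}
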